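\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\bm}{\bar{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title{Completed representation ring spectra of $p$-adic analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the derived completion of the representation ring of every profinite group whose Sylow $p$-subgroups are $p$-adic analytic. It is a Bousfield localization, it has finitely many nonzero homotopy groups, and it is the $p$-completion of an explicit simplicial ring. The main input is that long tensor products of large irreducible representations of an analytic pro-$p$ group have all multiplicities divisible by $p$. In its uniform version, this property characterizes analytic groups among finitely generated pro-$p$ groups. We also find a necessary and sufficient condition for the completion to be a localization, and show that it fails for the pro-$p$ lamplighter group.
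\end{abstract}

\maketitle

\section{Introduction}

Bousfield \cite{Bou} attached two objects to a spectrum and a homology theory. The nilpotent completion is the target of the Adams spectral sequence, and the localization is characterized by a universal property. Both make sense for modules over a commutative ring $R$ with a surjection $R\to\F_p$. We write $R^\wedge$ for the nilpotent, or \emph{derived}, completion of $R$, and say that it \emph{converges} if it is the localization. For Noetherian $R$ it is the ordinary adic completion; see Carlsson \cite{Car08} and Bhatt \cite{Bha}. In general it is a ring spectrum with higher homotopy groups.

Carlsson \cite{Car11} proposed applying this construction to the ring $R[G]$ of continuous complex representations of a profinite group, with a view to the $K$-theory of fields. The map to $\F_p$ is the dimension mod $p$, and we denote its kernel by $\m$. For $G=\Z_p$ the completion has the $p$-adic homology of a circle as its homotopy.

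Lawson \cite{Law} found a geometric source for such classes. If $\Gamma$ is a finitely generated nilpotent group, he showed that $R[\Gamma^\wedge_p]$ has the same derived completion as a ring spectrum built from the space of unitary representations of $\Gamma$. For the Heisenberg group he went on to prove convergence and compute the homotopy ring, finishing work of Bray \cite{Bra}. In another direction, Carlsson \cite{Car13} used an infinite-dimensional torus to treat pro-$p$ groups all of whose closed subgroups have torsion-free abelianization.

These results leave open when the completion converges, and what it is for groups such as $SL_n(\Z_p)$. We answer the first question for all countably based groups, and the second for all compact $p$-adic analytic groups.

No discrete subgroup is needed to describe the deformations that matter. Put
\[
M=\colim_{H\le G\text{ open}}\Hom(H,\Q_p).
\]
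This is a discrete $G$-module with $M^H=\Hom(H,\Q_p)$. Fix an isomorphism $\Q_p/\Z_p\cong\mu_{p^\infty}$. Each $m\in M^H$ then gives a linear character $e(m)$ of $H$. In Section~\ref{sec:def} we construct a simplicial commutative $R[G]$-algebra $D[G]$ by joining each of these characters to the trivial one, compatibly with induction.

Suppose that a Sylow $p$-subgroup of $G$ is $p$-adic analytic, with Lie algebra $\mathfrak g$. Then $M$ is dual to $\mathfrak g/[\mathfrak g,\mathfrak g]$, so $G$ acts on it through a finite group $Q$. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $G$ be a profinite group whose Sylow $p$-subgroups are $p$-adic analytic. The derived completion of $R[G]$ converges, and there is an equivalence of ring spectra
\[
R[G]^\wedge\simeq (D[G]_\m)^\wedge_p .
\]
Its homotopy groups vanish in degrees above $|Q|\cdot\dim M$. If $G$ is pro-$p$, the localization at $\m$ may be omitted.
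\end{thm}

In particular, there is no higher homotopy when $\mathfrak g$ is perfect. The answer has a closed form whenever $Q$ is trivial. This covers all uniform groups and all finitely generated nilpotent pro-$p$ groups.

\begin{thm}\label{thm:formula}
Let $G$ be a $p$-adic analytic pro-$p$ group that acts trivially on $M$. For an irreducible character $\chi$, the group $L_\chi=\{m\in M\mid e(m)\chi=\chi\}$ is a $\Z_p$-lattice in $M$, and
\[
\pi_n\big(R[G]^\wedge\big)\cong\widehat{\bigoplus_{\chi}}\ \textstyle\bigwedge^n_{\Z_p}L_\chi .
\]
Here $\chi$ runs over the irreducible characters up to twisting by $e(M)$, and the direct sum is $p$-completed.
\end{thm}

The ring structure is given in Section~\ref{sec:formula}.

We will see that $R[G]\to D[G]$ is an $\F_p$-equivalence for every profinite group. The content of Theorem~\ref{thm:main} is that completing $D[G]$ creates no further homotopy. This rests on the following theorem about characters, which does not mention completions.

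\begin{thm}\label{thm:tensor}
A finitely generated pro-$p$ group $G$ is $p$-adic analytic if and only if there is an integer $N$ with the following property. For every open subgroup $H$, and all irreducible representations $W_1,\dots,W_N$ of $H$ of dimension greater than $N$, every multiplicity in $W_1\otimes\dots\otimes W_N$ is divisible by $p$.
\end{thm}

The hard direction combines Adams operations with the orbit method of Howe \cite{How}, Jaikin-Zapirain \cite{JZ} and Boyarchenko--Sabitova \cite{BS}. The converse is deduced from Shalev's characterization of analytic groups by wreath products \cite{Sha}.

Finally, convergence is not automatic. Write $\bm$ for the image of $\m$ in $R[G]/p$.

\begin{thm}\label{thm:criterion}
Let $G$ be a countably based profinite group. The derived completion of $R[G]$ converges if and only if $\bm^{\,n}=\bm^{\,n+1}$ for some $n$. It does not converge for the two-generator metabelian group $\F_p[[\Z_p]]\rtimes\Z_p$.
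\end{thm}

Sufficiency here is an application of the higher almost ring theory of Hebestreit--Scholze \cite{HS}. Ordinary adic completion is known to misbehave at infinitely generated ideals \cite{Yek}, and Ivanov--Mikhailov \cite{IM} used lamplighter groups in a related way for completions of spaces. Analyticity is not necessary for convergence (Remark~\ref{rmk:free}). Absolute Galois groups are seldom analytic, and we make no claim about Carlsson's conjecture on $K$-theory.

Section~\ref{sec:comp} collects the facts on completions that we need and proves the convergence criterion. Section~\ref{sec:rep} proves Theorem~\ref{thm:tensor}. The ring $D[G]$ is constructed in Section~\ref{sec:def}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:loc}. Section~\ref{sec:ex} contains the explicit computations and the lamplighter example.

\section{Completions and localizations of modules}\label{sec:comp}

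In this section $R$ is a commutative ring that is torsion-free as a group, and $R\to\F_p$ is a surjection with kernel $\m$. We put $\bar R=R/p$ and write $\bm$ for the image of $\m$ in it. Modules are objects of the derived category of $R$, or equivalently module spectra over its Eilenberg--MacLane spectrum. The symbol $\otimes$ denotes the derived tensor product over $R$. We write $X/p^k$ for the cofiber of $p^k$ on $X$, and $X^\wedge_p=\holim X/p^k$.

\begin{defn}
A map $f$ is an \emph{$\F_p$-equivalence} if $\F_p\otimes f$ is an equivalence. The \emph{derived completion} of $X$ is
\[
X^\wedge=\holim_s\ X\otimes\operatorname{cofiber}(\m^{\otimes s}\to R).
\]
It \emph{converges} if $X\to X^\wedge$ is an $\F_p$-equivalence.
\end{defn}

This is also the totalization of the cobar construction on $R\to\F_p$, so it takes algebras to algebras. The layers of the tower are the $\F_p$-modules $X\otimes\F_p\otimes\m^{\otimes s}$. It follows that $X^\wedge$ is $p$-complete and $\F_p$-local, and that completion is exact and inverts $\F_p$-equivalences. Convergence therefore says exactly that $X^\wedge$ is the Bousfield localization of $X$.

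If $X$ is connective, so is $X^\wedge$, because the tower consists of connective modules and is surjective on $\pi_0$. If $X$ is an $\F_p$-module, then $X\otimes\m\to X$ is null, and so $X\simeq X^\wedge$.

\begin{lem}\label{lem:recog}
Let $X\to Y$ be an $\F_p$-equivalence. Suppose that $Y$ is connective and that each $\pi_n(Y/p)$ is killed by a power of $\m$. Then $X^\wedge\simeq Y^\wedge_p$, and the completion of $X$ converges.
\end{lem}

\begin{proof}
Each Postnikov section of $Y/p$ is a finite extension of $\F_p$-modules, so it agrees with its completion. Completion preserves connectivity, and hence $Y/p\simeq (Y/p)^\wedge$. Thus $Y\to Y^\wedge$ is a mod $p$ equivalence with $p$-complete target. This shows that $Y^\wedge\simeq Y^\wedge_p$ and that $Y\to Y^\wedge$ is an $\F_p$-equivalence. Finally, $X^\wedge\simeq Y^\wedge$.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $\bar R$ is a countable union of finite subrings, ordered by inclusion. The completion of $R$ converges if and only if $\bm^{\,n}=\bm^{\,n+1}$ for some $n$.
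\end{prop}

\begin{proof}
An $\F_p$-module vanishes if its cofiber by $p$ does. So the completion of $R$ converges if and only if that of the $R$-module $\bar R$ does.

Suppose that $I=\bm^{\,n}$ equals $\bm^{\,n+1}$. Then $I=I^2$. By \cite[Theorem B and its proof]{HS} there is a connective $\bar R$-algebra $A$ with $\pi_0A=\bar R/I$ such that $Z\to A\otimes_{\bar R}Z$ is an equivalence whenever $I$ kills $\pi_*Z$. Taking $Z=\F_p\otimes\bar R$ shows that $\bar R\to A$ is an $\F_p$-equivalence of $R$-modules. Lemma~\ref{lem:recog} gives convergence.

Conversely, suppose that the completion converges. Then $\pi_0(\bar R^\wedge)/\m\cong\F_p$. By the Milnor sequence, $\pi_0(\bar R^\wedge)$ maps onto the complete metrizable ring $B=\lim\bar R/\bm^{\,s}$. Hence $\m B$ is the whole kernel of $B\to\F_p$, and in particular it is open in $B$.

Now $\m B$ is a countable union of ideals $\mathfrak aB$ with $\mathfrak a\subset\bm$ finitely generated. By Baire's theorem, the closure of one of them is an open subgroup. For this $\mathfrak a$ there is therefore an $n$ with
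\[
\bm^{\,n}\subset\mathfrak a+\bm^{\,j}\qquad\text{for all }j.
\]
The generators of $\mathfrak a$ lie in a finite subring, so $\mathfrak a^k=\mathfrak a^{k+1}$ for some $k\geq1$. Then $\mathfrak a^k\subset\bm^{\,j}$ for all $j$, and
\[
\bm^{\,nk}\subset\mathfrak a^k+\bm^{\,j}\subset\bm^{\,j}.
\]
Take $j=nk+1$.
\end{proof}

The ring $R[G]/p$ is the union of the finite rings $R[G/K]/p$, for $K$ open and normal. So Proposition~\ref{prop:criterion} contains the first assertion of Theorem~\ref{thm:criterion}.

\section{Representations of $p$-adic analytic groups}\label{sec:rep}

We identify $R[G]$ with the ring of virtual characters, and write $\bar R[G]=R[G]/p$. The Adams operation $(\psi^qy)(g)=y(g^q)$ is a ring endomorphism of $R[G]$.

We use the following standard facts from \cite[Chapters 3, 4, 8 and 9]{DDMS}. A pro-$p$ group is analytic if and only if it has finite rank, and it then has an open normal uniform subgroup. A uniform group of dimension $d$ has the form $U=\exp\mathfrak u$. Here $\mathfrak u\cong\Z_p^d$ is a Lie lattice with $[\mathfrak u,\mathfrak u]\subset p\mathfrak u$, or $[\mathfrak u,\mathfrak u]\subset4\mathfrak u$ if $p=2$. The exponential preserves Haar measure. For $q$ a power of $p$, the set $U^q$ of $q$-th powers is the normal uniform subgroup $\exp(q\mathfrak u)$, of index $q^d$.

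We need only a weak form of the orbit method, which holds at every prime.

\begin{thm}[{\cite[Section 2]{BS}}]\label{thm:orbit}
Let $U=\exp\mathfrak u$ be uniform. For each irreducible character $\chi$ of $U$ there is a $U$-orbit $\Omega$ in the Pontryagin dual of $p\mathfrak u$ such that
\[
\chi(\exp x)=\frac{\chi(1)}{|\Omega|}\sum_{f\in\Omega}f(x)\qquad\text{for all }x\in p\mathfrak u .
\]
\end{thm}

For odd $p$ this is the restriction to $U^p$ of Kirillov's character formula. The case $p=2$ is treated separately in \cite{BS}; see also \cite[Section 2]{JZ}.

Every orbit occurs in this way. Indeed, the irreducible characters span the locally constant class functions, and distinct orbit sums are orthogonal.

The formula gives $\langle\chi,\chi\rangle_{U^p}=\chi(1)^2/|\Omega|$. This inner product lies between $1$ and $[U:U^p]$, so
\begin{equation}\label{eq:size}
|\Omega|\le\chi(1)^2\le p^d|\Omega| .
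\end{equation}

\begin{lem}\label{lem:shrink}
If $|\Omega|>1$, then the orbit $p\Omega$ has at most $|\Omega|/p$ elements.
\end{lem}

\begin{proof}
We write the dual group additively. Take $f\in\Omega$, and choose $g\in U$ such that $g^p$ fixes $f$ but $g$ does not. Then
\[
(1+g+\dots+g^{p-1})(g-1)f=0 .
\]
The adjoint action of $g$ is congruent to $1$ modulo $p$, and modulo $4$ if $p=2$. Hence $1+g+\dots+g^{p-1}$ is $p$ times an automorphism. It follows that $g$ fixes $pf$, so the stabilizer of $pf$ is strictly larger than that of $f$.
\end{proof}

\begin{prop}\label{prop:adams}
Let $U$ be uniform of dimension $d$, and put $q=p^{d+1}$. If $\chi$ is an irreducible character with $\chi(1)>p^d$, then the restriction of $\psi^q\chi$ to $U^p$ lies in $pR[U^p]$.
\end{prop}

\begin{proof}
Let $\Omega$ be the orbit of $\chi$, and let $\chi'$ be an irreducible character with orbit $q\Omega$. Theorem~\ref{thm:orbit} gives
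\[
\psi^q\chi=\frac{\chi(1)}{\chi'(1)}\,\chi'\qquad\text{on }U^p .
\]
By \eqref{eq:size} we have $|\Omega|>q$, so repeated use of Lemma~\ref{lem:shrink} gives $|q\Omega|\le|\Omega|/q$. Using \eqref{eq:size} twice more,
\[
\chi'(1)^2\le p^d|q\Omega|\le|\Omega|/p<\chi(1)^2 .
\]
Both degrees are powers of $p$, so their ratio is divisible by $p$.
\end{proof}

Since $\psi^q$ is multiplicative, it makes a product of many such characters highly divisible. The next lemma says that $\psi^q$ can be undone at a bounded cost.

\begin{lem}\label{lem:undo}
Let $V$ be uniform of dimension $d$, let $q$ be a power of $p$, and let $y\in R[V]$. If $\psi^qy$ is divisible by $pq^d$, then the restriction of $y$ to $V^q$ is divisible by $p$.
\end{lem}

\begin{proof}
The $q$-th power map $V\to V^q$ is multiplication by $q$ on Lie lattices, so it preserves normalized Haar measure. For every $\rho\in R[V]$ we therefore have
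\[
\langle y,\rho\rangle_{V^q}=\langle\psi^qy,\psi^q\rho\rangle_V\in pq^d\,\Z .
\]
Take $\rho=\Ind_{V^q}^V\sigma$ with $\sigma$ irreducible. Its restriction to $V^q$ is a sum of $q^d$ conjugates of $\sigma$, and $y$ is invariant under conjugation by $V$. So the left side equals $q^d\langle y,\sigma\rangle_{V^q}$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $K$ be an open subgroup of a pro-$p$ group $H$. The kernel $\mathfrak k$ of the restriction map $\bar R[H]\to\bar R[K]$ satisfies $\mathfrak k^{[H:K]}=0$.
\end{lem}

\begin{proof}
Using a subnormal series, we may assume that $K$ is normal of index $p$. Let $a$ be a nontrivial character of $H/K$. By Clifford theory, an irreducible character of $H$ restricts to $K$ without multiplicities, and two of them share a constituent only if they differ by a power of $a$. Hence $\mathfrak k$ is generated by $a-1$, whose $p$-th power is zero.
\end{proof}

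\begin{prop}\label{prop:bound}
Let $H$ be a pro-$p$ group with an open normal uniform subgroup $U$ of dimension $d$ and index $i$. Let $\mathfrak b\subset\bar R[H]$ be the ideal generated by the irreducible characters of degree greater than $ip^d$. Then $\mathfrak b^N=0$ for
\[
N=(d^2+d+1)\,i\,p^{d(d+2)} .
\]
\end{prop}

\begin{proof}
Put $V=U^p$, $q=p^{d+1}$ and $n=d^2+d+1$, so that $p^n=pq^d$. Let $y$ be a product of $n$ irreducible characters of $H$ of degree greater than $ip^d$.

Each factor restricts to $U$ as a sum of irreducible characters of degree greater than $p^d$. By Proposition~\ref{prop:adams}, $\psi^q(y|_V)$ is divisible by $p^n$. By Lemma~\ref{lem:undo}, the restriction of $y$ to $V^q$ is divisible by $p$.

Thus $\mathfrak b^n$ restricts to zero in $\bar R[V^q]$. Since $[H:V^q]=ip^{d(d+2)}$, Lemma~\ref{lem:kernel} finishes the proof.
\end{proof}

Wreath products behave in the opposite way.

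\begin{exam}\label{exam:wreath}
Let $N\geq1$ and $p^k>N(N+3)/2$. Let $A$ be the base group of $C_p\wr C_{p^k}$, and identify its characters with functions $\Z/p^k\to\F_p$. For $1\le j\le N$, let $W_j$ be induced from the indicator function of an interval of length $j$. This function has a free orbit under rotation, so $W_j$ is irreducible of dimension $p^k$.

The weights of $A$ in $W_1\otimes\dots\otimes W_N$ are the sums $1_{I_1}+\dots+1_{I_N}$, where $I_j$ is an interval of length $j$. Choose the $I_j$ to be disjoint and pairwise non-adjacent.

Suppose that intervals $I'_j$ give the same sum. Counting points in the support shows that the $I_j'$ are disjoint and have the same union as the $I_j$. So each $I'_j$ lies in a single $I_l$. Working down from the longest interval gives $I'_j=I_j$ for all $j$.

This weight therefore has multiplicity one. Hence $W_1\otimes\dots\otimes W_N$ is not divisible by $p$, even after restriction to $A$.
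\end{exam}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Suppose that $G$ is analytic, of rank $r$, and fix an open normal torsion-free subgroup $U_0$. Let $H$ be an open subgroup. The group $H\cap U_0$ has rank at most $r$, so it has a powerful characteristic subgroup $U$ of index bounded in terms of $p$ and $r$ \cite[Chapter 3]{DDMS}. Being torsion-free, $U$ is uniform \cite[Chapter 4]{DDMS}. It is normal in $H$, its dimension is at most $r$, and its index is bounded independently of $H$. Proposition~\ref{prop:bound} now gives a single $N$ that works for all $H$.

Suppose that $G$ is not analytic. By Shalev's theorem \cite{Sha}, a finitely generated pro-$p$ group that is not analytic has sections $C_p\wr C_{p^k}$ with $k$ arbitrarily large. A finite section of $G$ is a quotient of an open subgroup. Example~\ref{exam:wreath} then shows that no $N$ works.
\end{proof}

\section{Simplicial deformation rings}\label{sec:def}

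Let $G$ be any profinite group. The construction below is an algebraic counterpart of Lawson's deformation ring \cite{Law} and of Carlsson's torus \cite{Car13}.

Recall the module $M$ from the introduction. The restriction maps in its definition are injective. An $H$-invariant homomorphism from an open normal subgroup of $H$ to $\Q_p$ extends uniquely to $H$. This justifies the identification $M^H=\Hom(H,\Q_p)$. The characters $e(m)$ are compatible with restriction and conjugation, and $e(m+m')=e(m)e(m')$.

For a discrete $G$-set $Y$, let $R_G(Y)$ be the Grothendieck group of equivariant vector bundles on $Y$ with finite support. Thus
\[
R_G(Y)=\bigoplus_{[y]\in Y/G}R[G_y].
\]
This is an $R[G]$-module, and it is covariant in $Y$ by induction of representations.

Let $\Lambda$ be a discrete $G$-module with a map to $M$. We continue to write $e(m)$ for $m\in\Lambda$. Let $\mathcal L$ be the equivariant line bundle on $\Lambda$ whose fiber at $m$ is the character $e(m)$ of $G_m$.

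\begin{defn}
The simplicial ring $D(\Lambda)$ has $D(\Lambda)_n=R_G(\Lambda^n)$, with the convolution product for the addition in $\Lambda^n$. Its degeneracies, and its faces other than $d_0$, are the pushforwards along the structure maps of the bar construction $B\Lambda$. The face $d_0$ is
\[
E\longmapsto (d_0)_*\big(\mathrm{pr}_1^*\mathcal L\otimes E\big).
\]
We put $D[G]=D(M)$.
\end{defn}

The pullback of $\mathcal L$ along addition is isomorphic to $\mathcal L\boxtimes\mathcal L$, since the two have the same isotropy characters. This gives the simplicial identities and shows that $d_0$ is a ring map. So $D(\Lambda)$ is a simplicial commutative $R[G]$-algebra, and it is a free abelian group in each degree.

We have $\pi_0D(\Lambda)=R[G]/J(\Lambda)$, where $J(\Lambda)$ is spanned by the elements
\begin{equation}\label{eq:J}
\Ind_H^G\big((e(m)-1)\rho\big),\qquad H\text{ open},\quad m\in\Lambda^H,\quad\rho\in R[H].
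\end{equation}
We write $J_G$ for $J(M)$.

\begin{lem}\label{lem:CH}
For $H$ open in $G$ and $m\in M^H$, the element $e(m)-1$ lies in $\m R[H]$.
\end{lem}

\begin{proof}
Let $n=[G:H]$, and choose a power $q\geq n$ of $p$. Put $\eta=e(m/q)$ and $W=\Ind_H^G\eta$. Since $\eta$ is a summand of $W|_H$, we have
\[
\sum_{i=0}^n(-1)^i\,\big(\textstyle\bigwedge^iW\big)\,\eta^{n-i}=0\qquad\text{in }R[H].
\]
Modulo $\m R[H]$ we may replace $\bigwedge^iW$ by $\binom ni$, and the relation becomes $(\eta-1)^n=0$. The quotient ring has characteristic $p$, so $e(m)-1=(\eta-1)^q=0$ there.
\end{proof}

\begin{prop}\label{prop:equiv}
If $\Lambda$ is a torsion-free $\Z[1/p]$-module, then $R[G]\to D(\Lambda)$ is an $\F_p$-equivalence of $R[G]$-modules. In particular, this holds for $D[G]$.
\end{prop}

\begin{proof}
Put $T_j(H)=\Tor_j^{R[G]}(\F_p,R[H])$. Under induction and conjugation, this is a covariant functor on the category of orbits $G/H$ with $H$ open. The simplicial filtration gives a spectral sequence
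\[
E^1_{n,j}=\bigoplus_{[y]\in\Lambda^n/G}T_j(G_y)\ \Longrightarrow\ \pi_{n+j}\big(\F_p\otimes D(\Lambda)\big).
\]
Each $T_j(H)$ is a module over $R[H]/\m R[H]$. By Lemma~\ref{lem:CH}, the twist by $\mathcal L$ in $d_0$ acts on it as the identity. Therefore $E^1_{*,j}$ is the Bredon chain complex of the simplicial $G$-set $B\Lambda$ with coefficients in $T_j$.

The functor $G/H\mapsto\F_p[(B\Lambda)^H]$ is a nonnegative complex of projective contravariant functors on the orbit category. Its value at $G/H$ computes $H_*(\Lambda^H;\F_p)$, which is $\F_p$ in degree zero because $\Lambda^H$ is uniquely $p$-divisible. So the inclusion of the base vertex is a chain homotopy equivalence.

It follows that $E^2_{n,j}$ vanishes for $n>0$ and equals $T_j(G)$ for $n=0$. Finally, $T_*(G)$ is $\F_p$ in degree zero.
\end{proof}

\begin{prop}\label{prop:length}
Suppose that $\Lambda=\Z[X]$ for a finite $G$-set $X$. Then $D(\Lambda)$ is equivalent to a complex of free abelian groups concentrated in degrees $0,\dots,|X|$.
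\end{prop}

\begin{proof}
Put $\Gamma=\Lambda\rtimes G$, and let $\mathcal O$ be the category of orbits $\Gamma/H$ with $H$ open in $G$. A map $\Gamma/H\to\Gamma/K$ sends the base coset to some $\lambda gK$ with $\lambda\in\Lambda^H$ and $g^{-1}Hg\subset K$. To this map we assign the homomorphism $R[H]\to R[K]$ that twists by $e(\lambda)$, conjugates by $g$ and induces. By the projection formula, this defines a functor on $\mathcal O$.

Let $E\Lambda$ be the simplicial $\Gamma$-set whose set of $n$-simplices is $\Lambda^{n+1}$. Every simplex is a translate of a unique simplex $(0,m_1,m_1+m_2,\dots)$. With these representatives, the Bredon chain complex of $E\Lambda$ with coefficients in our functor is exactly $D(\Lambda)$.

The group $\Gamma$ also acts on $\mathbb R^X$. It preserves the triangulation whose simplices are the chains
\[
v_0<\dots<v_k\le v_0+(1,\dots,1)
\]
in the partially ordered set $\Z^X$. The stabilizer of a simplex fixes its vertices, and is conjugate to an open subgroup of $G$.

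The $H$-fixed sets of both $E\Lambda$ and $\mathbb R^X$ are contractible, for every open $H\le G$. So both give projective resolutions of the constant functor $\Z$ on $\mathcal O$, and their Bredon complexes are chain homotopy equivalent. The second has length $|X|$.
\end{proof}

\section{$R[G]$ and Bousfield localization}\label{sec:loc}

We now prove Theorem~\ref{thm:main}. In view of Lemma~\ref{lem:recog} and Proposition~\ref{prop:equiv}, the task is to show that $\m$ is nilpotent modulo $p$ and $J_G$, after localizing at $\m$. We write $\m_G$ when the group needs to be specified.

\subsection{The case of a pro-$p$ group}

If $P$ is pro-$p$ and $x\in R[P]$, then for large $k$
\[
x^{p^k}\equiv\psi^{p^k}x=x(1)\pmod p .
\]
So $\bar R[P]$ is a local ring, and every element of $\bm_P$ is nilpotent. In particular, localizing at $\m$ does not change $D[P]/p$.

\begin{prop}\label{prop:prop}
If $P$ is a $p$-adic analytic pro-$p$ group, then $\m_P^{\,n}\subset J_P+pR[P]$ for some $n$.
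\end{prop}

\begin{proof}
By Proposition~\ref{prop:bound}, there is a $c$ such that the irreducible characters of degree greater than $c$ generate a nilpotent ideal $\mathfrak b$ of $\bar R[P]$. We claim that $\bar R[P]/(\mathfrak b+J_P)$ is finite.

This ring is spanned by the irreducible characters of degree at most $c$. Each of them has the form $\Ind_H^P\theta$, with $\theta$ linear and $[P:H]\le c$. There are finitely many such $H$, since $P$ is finitely generated.

By \eqref{eq:J}, the class of $\Ind_H^P\theta$ depends only on $\theta$ modulo $e(M^H)$. The group $e(M^H)$ consists of the linear characters that are trivial on the torsion subgroup of $H^{\rm ab}$, and this subgroup is finite. The claim follows.

The maximal ideal of a finite local ring is nilpotent. So a power of $\bm_P$ lies in $\mathfrak b+J_P$, and a higher power lies in $J_P$.
\end{proof}

\subsection{The case of an analytic Sylow subgroup}

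Let $P$ be a Sylow $p$-subgroup of $G$, and assume that it is analytic. The finite group $H^1(P;\F_p)$ is the union of the groups $H^1(H;\F_p)$ over the open subgroups $H\supset P$. So $H^1(H_0;\F_p)\cong H^1(P;\F_p)$ for one of them. By Tate's theorem \cite{Tat}, this implies that $H_0$ has a normal $p$-complement. Let $r\colon H_0\to P$ be the resulting retraction.

Homomorphisms to $\Q_p$ kill subgroups of order prime to $p$. Hence $r$ identifies the modules $M$ for $G$ and for $P$. Both are dual to $\mathfrak g/[\mathfrak g,\mathfrak g]$, as stated in the introduction.

\begin{prop}\label{prop:general}
A power of $\m_G$ vanishes in the localization of $R[G]/(J_G+pR[G])$ at $\m_G$.
\end{prop}

\begin{proof}
Choose $n$ as in Proposition~\ref{prop:prop}, and let $x\in\m_G^{\,n}$. Then $x|_P\in J_P+pR[P]$.

The virtual characters $x|_{H_0}$ and $r^*(x|_P)$ agree on $P$, and both factor through a finite quotient of $H_0$. So they agree on an open subgroup $H\supset P$ of $H_0$. Inflation along the surjection $r|_H$ carries $J_P$ into $J_H$, and therefore $x|_H\in J_H+pR[H]$.

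Induction carries $J_H$ into $J_G$. This gives
\[
x\cdot\Ind_H^G1=\Ind_H^G(x|_H)\in J_G+pR[G].
\]
The degree of $\Ind_H^G1$ is prime to $p$, so this element is invertible in the localization.
\end{proof}

By Proposition~\ref{prop:equiv}, the map $R[G]\to D[G]_\m$ is an $\F_p$-equivalence. The homotopy groups of $D[G]_\m/p$ are modules over its $\pi_0$, which is the ring in Proposition~\ref{prop:general}. Lemma~\ref{lem:recog} shows that the completion of $R[G]$ converges. It also shows that the algebra maps
\[
R[G]^\wedge\longrightarrow (D[G]_\m)^\wedge\longleftarrow (D[G]_\m)^\wedge_p
\]
are equivalences.

\subsection{The vanishing range}

Let $X\subset M$ be the union of the orbits of a basis, so that $|X|\le|Q|\cdot\dim M$. Put $\Lambda=\Z[1/p][X]$, with its evident map to $M$.

For each open subgroup $H$, averaging shows that the image of $\Lambda^H$ spans $M^H$ over $\Q_p$. This image is a $\Z[1/p]$-module, so it is dense. The kernel of $e$ on $M^H$ is the open subgroup $\Hom(H,\Z_p)$. Hence $e(\Lambda^H)=e(M^H)$, and $J(\Lambda)=J_G$.

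The argument of the previous subsection therefore applies to $D(\Lambda)$ as well, and gives $R[G]^\wedge\simeq(D(\Lambda)_\m)^\wedge_p$. Now $D(\Lambda)$ is the filtered colimit of the rings $D(p^{-j}\Z[X])$. By Proposition~\ref{prop:length}, each $D(\Lambda)_\m/p^k$ has no homotopy above degree $|X|$, and the same then holds for the limit over $k$. This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
If $\mathfrak g$ is perfect, then $M=0$ and $R[G]^\wedge$ is the ordinary ring $(R[G]_\m)^\wedge_p$. An example is $SL_n(\Z_p)$. If $G$ is moreover pro-$p$, then Proposition~\ref{prop:prop} says that $\bm$ is nilpotent. So the Loewy lengths of the mod $p$ character rings of the finite quotients of $G$ are uniformly bounded. These lengths were studied for finite groups by Bonnaf\'e \cite{Bon}.
\end{rmk}

\begin{rmk}\label{rmk:free}
Let $G$ be a pro-$p$ group whose open subgroups all have torsion-free abelianization, such as a free pro-$p$ group. Every linear character of an open subgroup then has the form $e(m)$. Since irreducible characters are monomial, $R[G]/J_G$ is spanned by the elements $\Ind_H^G1$.

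If $H$ has index $p$ in $H'$, then $\Ind_H^{H'}1$ is a sum of $p$ linear characters. It follows that $\m=J_G+pR[G]$. So the completion converges to $D[G]^\wedge_p$ in this case too. This is the analogue for representation rings of Carlsson's theorem in \cite{Car13}.
\end{rmk}

\section{Computations}\label{sec:ex}

\subsection{Groups that act trivially on $M$}\label{sec:formula}

Let $G$ be an analytic pro-$p$ group with $M=\Hom(G,\Q_p)$. This holds if $G$ is uniform, by the Lie correspondence. It also holds if $G$ is nilpotent, since the action on $M$ is then both unipotent and of finite order.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put $L_1=\Hom(G,\Z_p)$. Taking determinants in the equation $e(m)\chi=\chi$ shows that
\[
L_1\subset L_\chi\subset\chi(1)^{-1}L_1 .
\]
So $L_\chi$ is a lattice.

Since the action on $M$ is trivial, $D[G]_n=R[G]\otimes_\Z\Z[M^n]$. Thus $D[G]$ is the free simplicial abelian group on the homotopy orbits of $M$ acting on the set $\Irr(G)$. Decomposing this set into orbits gives
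\[
D[G]\simeq\bigoplus_\chi\Z[BL_\chi].
\]
The homology of the torsion-free abelian group $L_\chi$ is its exterior algebra over $\Z$, which is torsion-free. Hence
\[
\pi_n\big(D[G]/p^k\big)\cong\bigoplus_\chi\big(\textstyle\bigwedge^n_{\Z_p}L_\chi\big)/p^k .
\]
The transition maps in $k$ are surjective. Pass to the limit and apply Theorem~\ref{thm:main}.
\end{proof}

For $\omega\in\bigwedge^*L_\chi\subset\bigwedge^*_{\Q_p}M$, write $[\chi]\omega$ for the corresponding homotopy class.

\begin{prop}\label{prop:product}
The product in $\pi_*R[G]^\wedge$ is given by
\[
[\chi]\omega\cdot[\chi']\omega'=\sum_{\chi''\in\Irr(G)}\langle\chi\chi',\chi''\rangle\,[\chi'']\,\omega\wedge\omega' .
\]
The right side is computed with $\Q_p$ coefficients, collecting the terms that lie in the same twist class.
\end{prop}

\begin{proof}
The ring $D[G]$ is an algebra over $\Z[BL_1]$. For $\omega\in\bigwedge^*L_1$, the class $[\chi]\omega$ is the product of $[\chi]\in\pi_0$ with $\omega$. So the formula holds when $\omega,\omega'\in\bigwedge^*L_1$. The general case follows because $L_1$ has finite index in each $L_\chi$ and the homotopy groups are torsion-free.
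\end{proof}

\begin{exam}
Let $G$ be the $p$-adic Heisenberg group. The twist classes are indexed by the central character $\zeta\in\mu_{p^\infty}$. If $\zeta$ has order $|\zeta|$, the corresponding representations have dimension $|\zeta|$, and $L_\zeta=|\zeta|^{-1}\Z_p^2$. Comparing dimensions gives
\[
[\zeta][\zeta']=\frac{|\zeta||\zeta'|}{|\zeta\zeta'|}\,[\zeta\zeta'] .
\]
Theorem~\ref{thm:formula} and Proposition~\ref{prop:product} then recover the ring computed in \cite[Section 6]{Law}. The same two statements apply to the pro-$p$ completion of every finitely generated nilpotent group.
\end{exam}

\begin{exam}
Let $p$ be odd and let $G=\exp\mathfrak u$ be uniform. By Kirillov's formula \cite{BS}, irreducible characters correspond to $G$-orbits in the Pontryagin dual of $\mathfrak u$. Twisting by $e(M)$ translates these orbits by the characters that vanish on $\mathfrak u\cap[\mathfrak g,\mathfrak g]$. The sum in Theorem~\ref{thm:formula} is therefore indexed by the $G$-orbits in the Pontryagin dual of $\mathfrak u\cap[\mathfrak g,\mathfrak g]$.
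\end{exam}

\subsection{The lamplighter group}

It remains to prove the second assertion of Theorem~\ref{thm:criterion}. Let $A=\F_p[[\Z_p]]$ and $G=A\rtimes\Z_p$, so that $G$ is the inverse limit of the groups $C_p\wr C_{p^k}$.

The ring $\bar R[A]$ is the group ring over $\F_p$ of the character group $A^\vee$, which is an $\F_p$-vector space. Every finite subgroup of $A^\vee$ is a retract, and its group ring has nilpotent augmentation ideal. It follows that
\[
\bigcap_j\bm_A^{\,j}=0 .
\]

Suppose that $\bm_G^{\,N}=\bm_G^{\,N+1}$ for some $N\geq1$. Then $\bm_G^{\,N}$ lies in every power of $\bm_G$, so it restricts to zero in $\bar R[A]$. On the other hand, the representations $W_1,\dots,W_N$ of Example~\ref{exam:wreath} have dimension divisible by $p$, so they lie in $\m_G$. Their product has nonzero restriction to $\bar R[A]$.

This is a contradiction. By Proposition~\ref{prop:criterion}, the derived completion of $R[G]$ is not its Bousfield localization.

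\end{document}
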